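\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dq}{\,\mathrm{d}q}
\newcommand{\deta}{\,\mathrm{d}\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\vcc}{\vcentcolon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
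\numberwithin{equation}{section}

\title{A short proof of uniqueness of self-similar profiles to Smoluchowski's
coagulation equation for nearly constant kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that Smoluchowski's coagulation equation
has at most one self-similar profile of given mass if the kernel satisfies
\begin{equation*}
 -\eps\leq K(x,y)-2\leq\eps\Big(\Big(\frac{x}{y}\Big)^{\alpha}
 +\Big(\frac{y}{x}\Big)^{\alpha}\Big)
\end{equation*}
and $\eps$ is small. Niethammer, Throm and Vel\'azquez obtained this for
$\alpha<\frac12$ and a class of analytic kernels. The present argument applies
to all $\alpha\in[0,1)$ and to measurable kernels. It combines Plancherel's
theorem with one weighted $L^1$-estimate near the origin, and it does not
require inverting the linearised coagulation operator.
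\end{abstract}

\section{Introduction}

Smoluchowski's coagulation equation governs the density $\phi(\xi,t)$ of
clusters of size $\xi>0$ in a system where clusters grow by merging in pairs.
It reads
\begin{equation}\label{eq:smol}
 \partial_t\phi(\xi)=\frac12\int_0^\xi K(\eta,\xi-\eta)\phi(\eta)\phi(\xi-\eta)\deta
 -\phi(\xi)\int_0^\infty K(\xi,\eta)\phi(\eta)\deta=\vcc Q[\phi](\xi),
\end{equation}
where the symmetric kernel $K\geq0$ gives the rate of the mergers. Many kernels
from applications become singular when one cluster is much smaller than the
other. The standard example is the Brownian kernel
$(\xi^{1/3}+\eta^{1/3})(\xi^{-1/3}+\eta^{-1/3})$, which is homogeneous of degree
zero.

For homogeneous kernels, solutions of~\eqref{eq:smol} are expected to become
self-similar for large times. This is a theorem for the solvable
kernels~\cite{MP04} and for small bounded perturbations of the constant
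one~\cite{CT21}. Self-similar solutions exist for a large class of
kernels~\cite{EMR05,FL05}, but their uniqueness is known only for special
kernels (see for instance~\cite{Lau18}) and in the perturbative setting that we
consider here.

For homogeneity zero and finite mass the self-similar ansatz is
$\phi(\xi,t)=t^{-2}f(\xi/t)$. It leads to
\begin{equation}\label{eq:ode}
 -xf'(x)-2f(x)=Q[f](x)
\end{equation}
or, after multiplication by $x$ and one integration, to
\begin{equation}\label{eq:selfsim}
 x^2f(x)=\int_0^x\int_{x-y}^\infty yK(y,z)f(y)f(z)\dz\dy.
\end{equation}
By a \emph{self-similar profile of mass} $M\in(0,\infty)$ we mean a measurable
function $f\geq0$ on $(0,\infty)$ with $\int_0^\infty xf(x)\dx=M$ for
which~\eqref{eq:selfsim} holds almost everywhere. Our only assumption on the
kernel is that it is measurable and symmetric, with
\begin{equation}\label{eq:kernel}
 0\leq K(x,y)-2\leq\eps\Big(\Big(\frac{x}{y}\Big)^{\alpha}
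 +\Big(\frac{y}{x}\Big)^{\alpha}\Big)\qquad\text{for all }x,y>0.
\end{equation}

\begin{theorem}\label{Thm:uniqueness}
 For every $\alpha\in[0,1)$ there is $\eps_0=\eps_0(\alpha)>0$ with the following
 property. If $K$ satisfies~\eqref{eq:kernel} with $\eps\leq\eps_0$, then any two
 self-similar profiles of the same mass agree almost everywhere.
\end{theorem}

\begin{remark}
 The lower bound in~\eqref{eq:kernel} can be weakened to $K-2\geq-\eps$. Indeed,
 let $\eps\leq1$ and $c=1-\eps/2$. If $f$ is a profile for $K$, then $cf$ is a
 profile for $K/c$, and $K/c$ satisfies~\eqref{eq:kernel} with $3\eps$ in place
 of $\eps$.
\end{remark}

The uniqueness problem for such kernels was first studied by Niethammer and
Vel\'azquez~\cite{NV14}, whose contraction argument had a gap. Niethammer, Throm
and Vel\'azquez~\cite{NTV15} gave a complete proof for $\alpha<1/2$ and
homogeneous kernels that extend analytically to $\C\setminus(-\infty,0]$, under
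further conditions on the extension along the cut and at the origin.
Throm~\cite{Thr21} then simplified the proof by working in weighted
$L^1$-spaces. His result covers continuous homogeneous kernels and $\alpha<1$,
provided that for $\alpha\geq1/2$ the upper bound in~\eqref{eq:kernel} is matched
by a lower bound of the same form. For bounded perturbations, Ca\~nizo and
Throm~\cite{CT21} gave another proof, based on a spectral gap.

Theorem~\ref{Thm:uniqueness} contains the uniqueness theorems of these three
articles, and it shows that the additional lower bound in~\cite{Thr21} is not
needed. Our main purpose, however, is the simpler proof. The proofs
in~\cite{NTV15,Thr21,CT21} show that every profile is close to $\ee^{-x}$ in the
norm used for the contraction, and then analyse the coagulation operator
linearised around $\ee^{-x}$. For unbounded kernels a long study of a boundary
layer at $x=0$ has to be added. Here we compare two profiles directly, and the
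boundary layer is handled by a sign argument. We need no linearised operator, no
compactness, and no information on the decay of profiles at infinity beyond
their finite mass.

Section~\ref{Sec:ideas} fixes the notation, rewrites the equation and explains
the strategy and its sources. In Section~\ref{Sec:unique} we state three
estimates and deduce Theorem~\ref{Thm:uniqueness}. These estimates are proved in
Sections~\ref{Sec:outer}--\ref{Sec:layer}.

\section{Notation and main ideas}\label{Sec:ideas}

\subsection{Normalisation and choice of the norm}

We fix $\alpha\in[0,1)$, assume $0<\eps\leq1$, and set
\begin{equation*}
 \gamma\vcc=\frac{1-\alpha}{5}\in\Big(0,\frac15\Big],\qquad
 \norm{h}\vcc=\int_0^\infty(1+x)\abs{h(x)}\dx.
\end{equation*}
Constants $C$ depend only on $\alpha$, and double integrals without limits are
taken over $(0,\infty)^2$.

If $f$ is a profile of mass $M$, then $Mf(Mx)$ is a profile of mass one for the
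kernel $K(Mx,My)$, which again satisfies~\eqref{eq:kernel}. \emph{From now on
all profiles therefore have mass one.} For two profiles $f_1,f_2$ we write
$h\vcc=f_1-f_2$ and $g\vcc=\frac12(f_1+f_2)$, so that
\begin{equation}\label{eq:polar}
 f_1(x)f_1(y)-f_2(x)f_2(y)=h(x)g(y)+g(x)h(y).
\end{equation}

\subsection{Rewriting the equation}

For a profile $f$ and $q\in\C$ with $\Re q\geq0$ we define
\begin{equation*}
 \varphi_q(x)\vcc=1-\ee^{-qx},\qquad
 \Phi(q)\vcc=\int_0^\infty\varphi_q(x)f(x)\dx,\qquad
 \Phi'(q)=\int_0^\infty x\ee^{-qx}f(x)\dx.
\end{equation*}
We have $\abs{\varphi_q(x)}\leq\min\{\abs{q}x,2\}$ and $\Re\varphi_q\geq0$. Since
$f$ has mass one, $\Phi$ is continuously differentiable on the closed right
half-plane, with $\Phi(0)=0$, $\Phi'(0)=1$ and $\Re\Phi\geq0$.

\begin{lemma}\label{Lem:basic}
 Let $f$ be a profile and $N\vcc=\int_0^\infty f\dx$. Then
 \begin{equation}\label{eq:Phi}
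  \Phi(q)-q\Phi'(q)=\frac12\iint K(x,y)\varphi_q(x)\varphi_q(y)f(x)f(y)\dx\dy
  \qquad\text{for }\Re q\geq0.
 \end{equation}
 After modification on a null set, $f$ is locally absolutely continuous on
 $(0,\infty)$, solves~\eqref{eq:ode} almost everywhere, and satisfies
 \begin{equation}\label{eq:basic}
  \frac12\iint K(x,y)f(x)f(y)\dx\dy=N\leq1,\qquad xf(x)\leq2\quad\text{for all }x>0.
 \end{equation}
\end{lemma}

\begin{proof}
 Let $\psi(x)=\varphi_q(x)/x$. We multiply~\eqref{eq:selfsim} by $\psi'(x)$ and
 integrate. Fubini's theorem applies because
 $\abs{x^2\psi'}=\abs{x\varphi_q'-\varphi_q}\leq2\abs{q}x$, and it gives
 \begin{equation*}
  q\Phi'(q)-\Phi(q)=\iint K(y,z)\,y\big(\psi(y+z)-\psi(y)\big)f(y)f(z)\dy\dz.
 \end{equation*}
 Symmetrising in $y$ and $z$ replaces $y(\psi(y+z)-\psi(y))$ by
 \begin{equation*}
  \tfrac12\big(\varphi_q(y+z)-\varphi_q(y)-\varphi_q(z)\big)
  =-\tfrac12\varphi_q(y)\varphi_q(z),
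 \end{equation*}
 which proves~\eqref{eq:Phi}.

 For real $q>0$ we have $\Phi'\geq0$, so~\eqref{eq:Phi} and $K\geq2$ imply
 $\Phi\geq\Phi^2$. Thus $\Phi\leq1$, and $q\to\infty$ yields $N\leq1$. By dominated
 convergence it follows that $q\Phi'(q)=\int_0^\infty qx\ee^{-qx}f\dx\to0$ as
 $q\to\infty$. Monotone convergence in~\eqref{eq:Phi} now gives the identity
 in~\eqref{eq:basic}.

 Consequently the right-hand side of~\eqref{eq:selfsim} is at most $2x$, and both
 terms of $Q[f]$ are integrable. By the symmetry of $K$, this right-hand side
 equals
 \begin{equation*}
  \iint_{y<x}yK(y,z)f(y)f(z)\dy\dz-\iint_{y+z<x}\frac{y+z}{2}K(y,z)f(y)f(z)\dy\dz,
 \end{equation*}
 which is $-\int_0^xyQ[f](y)\dy$. The remaining assertions follow.
\end{proof}

We always work with this continuous representative of $f$.

\subsection{Strategy and relation to previous articles}

We estimate $h$ separately for $x>r$ and $x<r$, where $r$ is small. In both
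regions the term that is hard to bound has a favourable sign.

If we subtract the equations~\eqref{eq:Phi} for two profiles, the constant part
of the kernel contributes $(\Phi_1+\Phi_2)(\Phi_1-\Phi_2)$. Since
$\Re\Phi_j\geq0$, this is a damping term along every ray in the closed right
half-plane. On the imaginary axis we obtain bounds of order $\eps\norm{h}$ for
Fourier transforms, and Plancherel's theorem turns them into a bound on $h$ for
$x>r$.

For $x\to0$ the perturbation is not small, as the loss rate
$\int_0^\infty K(x,y)g(y)\dy$ may grow like $\eps x^{-\alpha}$. This is the
origin of the boundary layer. However, if we measure $\abs{h}$ with the
decreasing weight $x^{-\gamma}$, then a merger of sizes $x$ and $y$ enters the
estimate with the factor $(x+y)^{-\gamma}+y^{-\gamma}-x^{-\gamma}$. This factor is
negative for $y\gg x$, so the size of $K$ in that region does no harm.

The separation into two regions comes from~\cite{NTV15}, and the use of weighted
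$L^1$-norms for this problem from~\cite{Thr21}. The transform $\Phi$ is the one
used in~\cite{MP04}. Equation~\eqref{eq:Phi} for real $q$, the bound on $N$, and
the differential inequality in Section~\ref{Sec:moments} go back
to~\cite[Lemmas~2.2--2.4]{NV14}, and we prove them again in the form we need.
Lemma~\ref{Lem:comparison} is a stationary counterpart, with a source term, of
the contractivity in Laplace norms that was shown for $K=2$ in~\cite{CLT21}.
The Fourier transform was used to obtain $L^2$-estimates for the constant kernel
in~\cite{CMM10}, and Fourier norms appear in a perturbative uniqueness proof for
the inelastic Boltzmann equation in~\cite{ABCLT}. Finally, testing with a weight
times $\sgn(h)$ is a standard way to prove uniqueness for the initial value
problem for~\eqref{eq:smol}, see for example~\cite{Nor99}. No result of these
articles is assumed below.

\section{Uniqueness of self-similar profiles}\label{Sec:unique}

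\subsection{Main estimates}

In the next three statements $K$ satisfies~\eqref{eq:kernel}, and $f$, $f_1$,
$f_2$ are profiles of mass one for $K$. The first estimate provides the small
factor $\eps$.

\begin{proposition}[Estimate away from the origin]\label{Prop:outer}
 For all $r\in(0,1]$ the difference $h=f_1-f_2$ satisfies
 \begin{equation*}
  \int_r^\infty x\abs{h(x)}\dx\leq C\eps r^{-1/2}\norm{h}.
 \end{equation*}
\end{proposition}

The second estimate concerns a single profile and serves only to prove the
third.

\begin{proposition}[Uniform bounds on profiles]\label{Prop:moments}
 If $\eps\leq\gamma^3/8$, then
 \begin{equation*}
  \int_0^\infty f(x)\dx\geq\frac45\qquad\text{and}\qquad
  \int_0^\infty x^{-\alpha-\gamma}f(x)\dx\leq C.
 \end{equation*}
\end{proposition}

The third estimate says that $h$ cannot concentrate at the origin.

\begin{proposition}[Boundary layer estimate]\label{Prop:layer}
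 If $\eps\leq\gamma^3/8$, then the difference $h=f_1-f_2$ satisfies
 \begin{equation*}
  \int_0^\infty x^{-\gamma}\abs{h(x)}\dx\leq C\norm{h}.
 \end{equation*}
\end{proposition}

\subsection{Proof of Theorem~\ref{Thm:uniqueness}}

Let $\eps\leq\gamma^3/8$ and $r=\sqrt{\eps}$. We have
$1+x\leq2r^\gamma x^{-\gamma}$ for $x\leq r$, and $1+x\leq2x/r$ for $x\geq r$.
Propositions~\ref{Prop:layer} and~\ref{Prop:outer} therefore give
\begin{equation*}
 \norm{h}\leq2r^\gamma\int_0^rx^{-\gamma}\abs{h}\dx+\frac2r\int_r^\infty x\abs{h}\dx
 \leq C\big(\eps^{\gamma/2}+\eps^{1/4}\big)\norm{h}.
\end{equation*}
The norm $\norm{h}$ is finite by~\eqref{eq:basic}. Hence $h=0$ as soon as
$C(\eps^{\gamma/2}+\eps^{1/4})<1$.\qed

\section{Estimate away from the origin -- Proof of
Proposition~\ref{Prop:outer}}\label{Sec:outer}

The perturbation will enter only through the weight
\begin{equation}\label{eq:ell}
 \ell(x,y)\vcc=\frac12\int_0^\infty\min\{tx,2\}\min\{ty,2\}\frac{\dt}{t^2}
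 =\min\{x,y\}\Big(2+\Big|\log\frac yx\Big|\Big),
\end{equation}
where the integral is evaluated by splitting it at $t=2/x$ and $t=2/y$. We have
\begin{equation}\label{eq:ell:bound}
 \big(K(x,y)-2\big)\,\ell(x,y)\leq\frac{4\eps}{1-\alpha}\,(x+y).
\end{equation}
Indeed, by symmetry we may assume $s=y/x\geq1$. Then $K-2\leq2\eps s^\alpha$ and
$\ell\leq\frac{2x}{1-\alpha}(1+\log s^{1-\alpha})\leq\frac{2x}{1-\alpha}s^{1-\alpha}$.

We allow two different kernels in the next lemma, so that we can use it again in
Section~\ref{Sec:moments}.

\begin{lemma}\label{Lem:comparison}
 For $j=1,2$ let $f_j$ be a profile for a kernel $K_j$
 satisfying~\eqref{eq:kernel}, and let $\Phi_j$ be its transform. Set
 \begin{gather*}
  \sigma(x,y)\vcc=\big(K_1(x,y)-2\big)f_1(x)f_1(y)-\big(K_2(x,y)-2\big)f_2(x)f_2(y),\\
  E\vcc=\iint\ell(x,y)\abs{\sigma(x,y)}\dx\dy.
 \end{gather*}
 Then $D\vcc=\Phi_1-\Phi_2$ satisfies $\abs{D(q)}\leq E\abs{q}$ and
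 $\abs{D'(q)}\leq6E$ for $\Re q\geq0$.
\end{lemma}

\begin{proof}
 Taking the difference of the two equations~\eqref{eq:Phi} we get
 \begin{equation}\label{eq:D}
  D-qD'=(\Phi_1+\Phi_2)D+R,\qquad
  R(q)\vcc=\frac12\iint\varphi_q(x)\varphi_q(y)\sigma(x,y)\dx\dy.
 \end{equation}
 Fix $\omega\in\C$ with $\abs{\omega}=1$ and $\Re\omega\geq0$, and let
 $w(t)=D(t\omega)/t$ for $t>0$. Then~\eqref{eq:D} becomes
 \begin{equation*}
  w'(t)=-\frac{(\Phi_1+\Phi_2)(t\omega)}{t}\,w(t)-\frac{R(t\omega)}{t^2}.
 \end{equation*}
 Since $\Re\Phi_j\geq0$, we have $\abs{w}'\leq\abs{R(t\omega)}/t^2$ almost
 everywhere. Moreover $w(t)\to\omega D'(0)=0$ as $t\to0$, because the two masses
 agree. With~\eqref{eq:ell} we conclude that
 \begin{equation*}
  \sup_{t>0}\abs{w(t)}\leq\int_0^\infty\frac{\abs{R(t\omega)}}{t^2}\dt\leq E,
 \end{equation*}
 which is the first claim. Next, $\abs{\Phi_j}\leq2$ by~\eqref{eq:basic}, and
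 $\abs{R(q)}\leq\abs{q}\iint\min\{x,y\}\abs{\sigma}\dx\dy\leq E\abs{q}$.
 So~\eqref{eq:D} gives $\abs{qD'}\leq5\abs{D}+\abs{R}\leq6E\abs{q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:outer}]
 We use Lemma~\ref{Lem:comparison} with $K_1=K_2=K$. From~\eqref{eq:polar}
 and~\eqref{eq:ell:bound}, together with $\int_0^\infty g\dy\leq1$ and
 $\int_0^\infty yg\dy=1$, we obtain
 \begin{equation}\label{eq:E}
  E\leq\frac{8\eps}{1-\alpha}\iint(x+y)\abs{h(x)}g(y)\dx\dy
  \leq\frac{8\eps}{1-\alpha}\norm{h}.
 \end{equation}
 For $x>0$ let $T_j(x)\vcc=\int_x^\infty f_j\dy$, and extend all functions by zero
 to $x\leq0$. The constant part of the kernel contributes the convolution
 $2(xf_j)*T_j$ to the right-hand side of~\eqref{eq:selfsim}. Hence $x^2h=u+v$ with
 \begin{equation*}
  u\vcc=2(xf_1)*(T_1-T_2)+2\,T_2*(xh),\qquad
  v(x)\vcc=\int_0^x\int_{x-y}^\infty y\,\sigma(y,z)\dz\dy.
 \end{equation*}

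 We estimate $u$ in $L^2$. The functions $xf_j$ and $T_j$ have integral one, and
 by~\eqref{eq:basic} they take values in $[0,2]$ and $[0,1]$ respectively. Thus
 $\norm{xf_1}_{L^2}\leq\sqrt2$ and $\norm{T_2}_{L^2}\leq1$. The Fourier transforms
 of the other two factors are
 \begin{equation*}
  \int_0^\infty\ee^{-\im\xi x}(T_1-T_2)(x)\dx=\frac{D(\im\xi)}{\im\xi},\qquad
  \int_0^\infty\ee^{-\im\xi x}xh(x)\dx=D'(\im\xi),
 \end{equation*}
 and by Lemma~\ref{Lem:comparison} these are bounded by $E$ and $6E$.
 Plancherel's theorem yields
 \begin{equation*}
  \norm{u}_{L^2}\leq2\sqrt2\,E+12E\leq15E.
 \end{equation*}

 To estimate $v$ we note that $y\log(1+z/y)$ is at most $z$, and at most
 $y\log(2z/y)$ if $z\geq y$. So it is bounded by $\ell(y,z)$, and
 \begin{equation*}
  \int_0^\infty\frac{\abs{v(x)}}{x}\dx
  \leq\iint y\log\Big(1+\frac zy\Big)\abs{\sigma(y,z)}\dy\dz\leq E.
 \end{equation*}
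 The Cauchy--Schwarz inequality now gives
 \begin{equation*}
  \int_r^\infty x\abs{h}\dx\leq\int_r^\infty\frac{\abs{u}+\abs{v}}{x}\dx
  \leq r^{-1/2}\norm{u}_{L^2}+E\leq16\,r^{-1/2}E,
 \end{equation*}
 and~\eqref{eq:E} completes the proof.
\end{proof}

\section{Uniform bounds on profiles -- Proof of
Proposition~\ref{Prop:moments}}\label{Sec:moments}

\begin{proof}[Proof of Proposition~\ref{Prop:moments}]
 The function $\ee^{-x}$ is a profile for the constant kernel $2$, and its
 transform is $q/(1+q)$. We compare it with $f$ by means of
 Lemma~\ref{Lem:comparison}. In this case $\sigma(x,y)=(K(x,y)-2)f(x)f(y)$,
 so~\eqref{eq:ell:bound} and $N\leq1$ give $E\leq8\eps/(1-\alpha)\leq\gamma^2/5$.
 Let $q_0=2/\gamma$. As $\Phi$ is increasing on $(0,\infty)$, we find
 \begin{equation}\label{eq:Phi:lower}
  N\geq\Phi(q)\geq\Phi(q_0)\geq\frac{q_0}{1+q_0}-q_0E\geq1-\gamma
  \qquad\text{for }q\geq q_0.
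 \end{equation}
 In particular $N\geq4/5$.

 Now consider $Z(q)\vcc=N-\Phi(q)=\int_0^\infty\ee^{-qx}f\dx$ for $q>0$. We
 subtract~\eqref{eq:Phi} from the identity in~\eqref{eq:basic} and use $K\geq2$ to
 obtain
 \begin{equation*}
  Z-qZ'=\frac12\iint K(x,y)\big(1-\varphi_q(x)\varphi_q(y)\big)f(x)f(y)\dx\dy
  \geq N^2-\Phi^2=(N+\Phi)Z.
 \end{equation*}
 By~\eqref{eq:Phi:lower} this implies $qZ'\leq-(1-2\gamma)Z$ for $q\geq q_0$.
 Since $Z\leq1$, it follows that $Z(q)\leq\min\{1,(q_0/q)^{1-2\gamma}\}$ for all
 $q>0$. Finally $0<\alpha+\gamma=1-4\gamma<1-2\gamma$, and therefore
 \begin{equation*}
  \int_0^\infty x^{-\alpha-\gamma}f(x)\dx
  =\frac{1}{\Gamma(\alpha+\gamma)}\int_0^\infty q^{\alpha+\gamma-1}Z(q)\dq\leq C.
  \qedhere
 \end{equation*}
\end{proof}

\section{The boundary layer -- Proof of
Proposition~\ref{Prop:layer}}\label{Sec:layer}

\begin{proof}[Proof of Proposition~\ref{Prop:layer}]
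 We compare the two integrals
 \begin{equation*}
  A\vcc=\iint K(x,y)\,x^{-\gamma}\abs{h(x)}g(y)\dx\dy,\qquad
  B\vcc=\iint K(x,y)\,y^{-\gamma}\abs{h(x)}g(y)\dx\dy.
 \end{equation*}
 Assumption~\eqref{eq:kernel} and $\eps\leq1$ imply
 \begin{equation}\label{eq:K:upper}
  K(x,y)\leq2\big((x/y)^\alpha+(y/x)^\alpha\big).
 \end{equation}
 Moreover $\abs{h}\leq2g$, and by Proposition~\ref{Prop:moments} the function $g$
 has finite moments of all orders in $[-\alpha-\gamma,1]$. Hence $A$ and $B$ are
 finite. The same proposition shows that the loss rate
 $a(x)\vcc=\int_0^\infty K(x,y)g(y)\dy$ is at least $8/5$, so that
 \begin{equation}\label{eq:A:lower}
  A=\int_0^\infty a(x)x^{-\gamma}\abs{h(x)}\dx
  \geq\frac85\int_0^\infty x^{-\gamma}\abs{h(x)}\dx.
 \end{equation}
 It thus suffices to prove $A\leq C\norm{h}$.

 \textbf{Step 1:} We show that $A\leq8B$. By~\eqref{eq:ode} and~\eqref{eq:polar}
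 we have $xh'+2h=ah+S$ almost everywhere, where
 \begin{equation*}
  S(x)\vcc=g(x)\int_0^\infty K(x,y)h(y)\dy-\int_0^xK(y,x-y)h(y)g(x-y)\dy.
 \end{equation*}
 Fubini's theorem and the symmetry of $K$ give
 \begin{equation*}
  \int_0^\infty x^{-\gamma}\abs{S}\dx
  \leq\iint K(x,y)\big(y^{-\gamma}+(x+y)^{-\gamma}\big)\abs{h(x)}g(y)\dx\dy\leq2B.
 \end{equation*}
 Since $h$ is locally absolutely continuous, so is $\abs{h}$, and
 $\abs{h}'=\sgn(h)h'$ almost everywhere. Therefore
 \begin{equation*}
  \big(x^{1-\gamma}\abs{h}\big)'\geq(a-1-\gamma)x^{-\gamma}\abs{h}-x^{-\gamma}\abs{S}.
 \end{equation*}
 The integral of the left-hand side over $(1/n,n)$ is at most
 $n^{1-\gamma}\abs{h(n)}\leq2n^{-\gamma}$ by~\eqref{eq:basic}. Letting
 $n\to\infty$, and then using $1+\gamma\leq6/5$ and~\eqref{eq:A:lower}, we get
 \begin{equation*}
  A\leq(1+\gamma)\int_0^\infty x^{-\gamma}\abs{h}\dx+2B\leq\frac34A+2B,
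 \end{equation*}
 that is, $A\leq8B$.

 \textbf{Step 2:} We absorb the singular part of $B$ into $A$. Let
 $L=16^{1/\gamma}$. If $y\geq Lx$, then $y^{-\gamma}\leq x^{-\gamma}/16$. If
 $y<Lx$, then~\eqref{eq:K:upper} gives $K(x,y)\leq2(1+L^{2\alpha})(x/y)^\alpha$. In
 both cases
 \begin{equation*}
  K(x,y)\,y^{-\gamma}\leq\frac1{16}K(x,y)\,x^{-\gamma}+Cx^\alpha y^{-\alpha-\gamma}.
 \end{equation*}
 We integrate this against $\abs{h(x)}g(y)$. Proposition~\ref{Prop:moments} and
 $x^\alpha\leq1+x$ yield $B\leq A/16+C\norm{h}$. Together with Step~1 we obtain
 $A\leq A/2+C\norm{h}$. As $A$ is finite, the proposition follows.
\end{proof}

\end{document}
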